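\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}
\title[Grushin--Schr\"odinger equation]{Sharp Local Well-Posedness and Norm Inflation for the Cubic Grushin--Schr\"odinger Equation}
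\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gassot and Latocca solved the cubic Schr\"odinger equation for the Grushin operator almost surely, for randomized data in an anisotropic subspace $\cX^k_1$ of $H^k_G$ with $k>1$. The nonlinear part of their solutions gains almost half a derivative. We solve the equation for every datum in $\cX^k_1$ with $k>\frac12$, with a gain of almost one derivative. Neither the threshold nor the gain can be improved, even almost surely. We also prove norm inflation in $H^s_G$ for all $s\in(\frac12,\frac32)$ except the energy exponent $s=1$, for both signs of the nonlinearity. The proofs rely on space-time bilinear estimates and on a slow deformation of the ground states of the resonant equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Grushin--Schr\"odinger equation}
Let $\Delta_G=\p_x^2+x^2\p_y^2$. This article concerns the equation
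\begin{equation}\label{NLS}\tag{NLS-G}
i\p_tu+\Delta_Gu=\sigma|u|^2u,\qquad (t,x,y)\in\R\times\R^2,\quad \sigma=\pm1.
\end{equation}
The equation of \cite{GL} is the case $\sigma=-1$, after complex conjugation. Put $L=-\Delta_G$ and $D=-i\p_y$. The adapted Sobolev spaces, and the anisotropic spaces of \cite{GL}, have the norms
\[
\|u\|_{H^k_G}=\|(1+L)^{k/2}u\|_{L^2},\qquad \|u\|_{\cX^k_\rho}=\|\la D\ra^{\rho/2}u\|_{H^k_G}.
\]
Since $|D|\le L$, we have $H^{k+\rho}_G\subset\cX^k_\rho\subset H^k_G\cap\cX^0_{k+\rho}$ for $k,\rho\ge0$.

The scaling-critical space is $H^{1/2}_G$. For $s>\frac32$ the space $H^s_G$ is an algebra, so local well-posedness holds there. Because the linear flow does not disperse \cite{BGX}, the flow map cannot be smooth when $s<\frac32$, see \cite{GG}. Whether the equation is locally well-posed between the exponents $\frac12$ and $\frac32$ is stated as an open problem in \cite[Section 1.1]{GL}.

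Gassot and Latocca entered this range with random data. They split $u_0$ according to the Hermite index and the dyadic size of the $y$-frequency, and multiply the pieces by independent Gaussian variables to obtain $u_0^\omega$. Their main theorem says that for $k\in(1,\frac32]$, $u_0\in\cX^k_1$ and $\frac32<\ell<k+\frac12$, there is almost surely a unique local solution in
\begin{equation}\label{affine}
e^{it\Delta_G}u_0^\omega+C([0,T],H^\ell_G).
\end{equation}

\subsection{Main results}
All statements hold for both values of $\sigma$. The first removes the randomization, lowers $k>1$ to $k>\frac12$, and doubles the gain.

\begin{main}[Local Cauchy theory and smoothing]\label{A}
Let $0\le\rho\le1$ and $k+\rho>\frac32$. For every $u_0\in\cX^k_\rho$, equation \eqref{NLS} has a solution $u\in C([-T,T],\cX^k_\rho)$ with $u(0)=u_0$ and $T=c\|u_0\|_{\cX^k_\rho}^{-2}$. It is unique in $L^\infty_t(L^2\cap L^\infty)$, and the solution map is Lipschitz on balls. Moreover,
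\[
u-e^{it\Delta_G}u_0\in C([-T,T],H^\ell_G)\qquad\text{for every }\ell<k+\rho.
\]
\end{main}

\begin{main}[Optimality]\label{B}
Let $s\ge\frac32$. There is $u_0\in H^s_G$ such that, almost surely, \eqref{NLS} has no solution with datum $u_0^\omega$ in the class \eqref{affine}, for any $T>0$ and any $\ell>s$.
\end{main}

\begin{main}[Norm inflation]\label{C}
Let $s\in(\frac12,\frac32)$ and $s\ne1$. There are times $t_n\to0$ and solutions $u_n\in C([0,t_n],H^2_G)$ of \eqref{NLS}, with $u_n(0)\in\bigcap_rH^r_G$, such that
\[
\|u_n(0)\|_{H^s_G}\to0,\qquad \||D|^{s/2}u_n(t_n)\|_{L^2}\to\infty.
\]
Hence the flow map is discontinuous at the origin in $H^s_G$, and in every $\cX^k_\rho$ with $k,\rho\ge0$ and $k+\rho=s$.
\end{main}

\begin{remark}[Random data]
By orthogonality and Jensen's inequality, $\|u_0^\omega\|_{\cX^k_\rho}\le R\|u_0\|_{\cX^k_\rho}$ outside a set of probability $Ce^{-cR^2}$. Theorem \ref{A} with $\rho=1$ therefore contains the local Cauchy theory of \cite{GL}, including its bound on the existence time. At $k=\frac32$ it allows every $\rho>0$, whereas \cite{GL} needs $\rho>\frac12$.
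\end{remark}

\begin{remark}[The range of exponents]
Let $0\le\rho\le1$, $k\ge0$ and $\ell>\frac32$. Almost sure solvability in \eqref{affine} for all $u_0\in\cX^k_\rho$ holds if $\ell<k+\rho$. It fails if $\ell>k+\rho$, by Theorem \ref{B} with $s=\max(\frac32,k+\rho)$. So it holds for some $\ell>\frac32$ if and only if $k+\rho>\frac32$.
\end{remark}

\subsection{Earlier work on the Cauchy theory}
Burq and Latocca \cite{BL} improve on the algebra threshold for Baouendi--Grushin operators with at least two $y$-variables. Their proof uses dispersion in $y$, which is absent here. Local and anisotropic Strichartz estimates for the Grushin operator are proved in \cite{GMS}. For the half-wave Schr\"odinger equation, an anisotropic deterministic theory is due to Bahri, Ibrahim and Kikuchi \cite{BIK}. Camps, Gassot and Ibrahim \cite{CGI} treat random data for that model, and describe the high-low-low obstruction to smoothing that we use in Theorem \ref{B}.

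The reduction of \eqref{NLS} to a resonant equation goes back to G\'erard and Grellier \cite{GG}. On the Heisenberg group, Gassot \cite{Ga} studied the resonant equation and its ground states by means of a Bergman projector. Converting growth of norms into norm inflation by scaling is a known device \cite{CCT,GP}. For the half-wave equation, growth of norms has been obtained with the help of the integrable Szeg\H{o} equation, see \cite{GLPR}. Our resonant equation has no known integrable structure. We are not aware of an earlier norm inflation result for \eqref{NLS} above the scaling exponent.

\subsection{Outline of the proofs}
Existence in Theorem \ref{A} follows from the fact that $\cX^k_\rho$ is an algebra. The smoothing comes from bilinear estimates which, unlike those of \cite{GL}, use the time integration. The $m$-th Hermite mode travels in $y$ at speed $2m+1$, so two very different modes interact only for a short time (Section \ref{s:bil}). Theorems \ref{A} and \ref{B} are proved in Section \ref{s:lwp}.

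For Theorem \ref{C} we construct solutions of the resonant equation whose $\dot H^s_G$ norm grows by an arbitrarily large factor. There are three ingredients.
\begin{enumerate}
\item A large-scale solution $F$ acts on a small-scale one only through its trace $b(t)=F(t,0)$. Every sufficiently weak signal $b$ is a limit of such traces (Section \ref{s:res}).
\item A suitable weak signal changes the scale of a ground state by any prescribed factor, at constant $\dot H^1_G$ norm (Section \ref{s:gs}). We do not know that ground states are unique or nondegenerate. We use the positivity of their Fourier transforms instead.
\item One solution $F$ can drive many copies of the ground state at once. When $s>\frac12$, there is room for so many copies that the norm of $F$ is negligible (Section \ref{s:inf}).
\end{enumerate}

\subsection{Further work}
We do not decide well-posedness in $H^s_G$ for $s\in\{\frac12,1,\frac32\}$. At $s=1$, conservation of mass and energy rules out norm inflation, so that exception in Theorem \ref{C} is necessary. The endpoint $\ell=k+\rho$ of Theorem \ref{A} is also left open when $\rho>0$.

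\section{Notation and preliminary estimates}

We write $\cN(u)=|u|^2u$ and $H^s=H^s_G$. The norm of $L^p(\R^2)$ is $\|\cdot\|_p$, and $(f,g)=\int f\bar g$, $\la f,g\ra=\Re(f,g)$. We use the embeddings $H^1\subset L^6$ and $H^s\subset L^\infty$ for $s>\frac32$, see \cite[Section 2.3]{GL}.

\subsection{Hermite decomposition}
Let $h_m$ be the Hermite functions, and let $\eta$ be dual to $y$. The functions $e_m(x,\eta)=|\eta|^{1/4}h_m(|\eta|^{1/2}x)$ form an orthonormal eigenbasis of $-\p_x^2+\eta^2x^2$, with eigenvalues $(2m+1)|\eta|$. They satisfy
\begin{equation}\label{ladder}
\begin{gathered}
(|\eta|x+\p_x)e_m=\sqrt{2m|\eta|}\,e_{m-1},\qquad (|\eta|x-\p_x)e_m=\sqrt{2(m+1)|\eta|}\,e_{m+1},\\
2\eta\,\p_\eta e_m=(x\p_x+\tfrac12)e_m.
\end{gathered}
\end{equation}
Hence $\|u\|_{H^n}\sim\sum_{|\alpha|\le n}\|X^\alpha u\|_2$ for integer $n$, where $X^\alpha$ is a word of length $|\alpha|$ in $\p_x$ and $x\p_y$. With the embeddings, this gives $\|fg\|_{H^1}\lesssim\|f\|_{H^2}\|g\|_{H^1}$. For dyadic $N\ge1$, let $u_N$ be the spectral projection of $u$ on $N^2\le1+L<4N^2$. We shall use the elementary bound
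\begin{equation}\label{agmon}
\|f\|_{L^\infty_xL^2_y}^2\le2\|f\|_2\|\p_xf\|_2.
\end{equation}

\begin{lemma}[Algebra property]\label{alg}
If $0\le\rho\le1$ and $k+\rho>\frac32$, then $\cX^k_\rho$ is an algebra and embeds in $L^\infty$.
\end{lemma}

\begin{proof}
Choose $r>\frac12$ with $\delta=k+\rho-\frac12-2r>0$. By \eqref{agmon} and $|D|\le L$,
\[
\|X^\alpha v_N\|_{L^\infty_xH^r_y}\lesssim N^{|\alpha|-\delta}\|v\|_{\cX^k_\rho}.
\]
This gives the embedding. Let $w_N=u_N\sum_{N'\le N}v_{N'}$. The Leibniz rule and the one-dimensional product law $H^{\rho/2}_y\cdot H^r_y\subset H^{\rho/2}_y$ yield
\[
\|w_N\|_{\cX^n_\rho}\lesssim N^{n-k}\|u_N\|_{\cX^k_\rho}\|v\|_{\cX^k_\rho}\qquad(n=0,1,2,\dots).
\]
Fix $n>k$. Then $\|(w_N)_{N'}\|_{\cX^k_\rho}\lesssim\min\{(N'/N)^k,(N/N')^{n-k}\}\|u_N\|_{\cX^k_\rho}\|v\|_{\cX^k_\rho}$. As $k>0$, Schur's test bounds $\sum_Nw_N$. The rest of $uv$ is treated symmetrically.
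\end{proof}

\subsection{The lowest Hermite level}
Let $\cH=\ker(L-D)\subset L^2$, and let $\Pi$ be the orthogonal projector on $\cH$. The elements of $\cH$ are the holomorphic functions
\[
F(\zeta)=\int_0^\infty\hat F(\eta)e^{i\eta\zeta}d\eta,\qquad\zeta=y+\tfrac i2x^2,\qquad \|F\|_2^2=c_0\int_0^\infty|\hat F|^2\eta^{-1/2}d\eta,
\]
where $c_0=2\pi^{3/2}$. We denote by $\cH^s$ the corresponding subspace of $H^s$, and put $\cH^\infty=\bigcap_s\cH^s$ and $|F|_s=\||D|^{s/2}F\|_2$. The set $\cD=\{F:\hat F\in C_c^\infty(0,\infty)\}$ is dense in each $\cH^s$. Its elements are Schwartz functions on $\R^2$ with zero integral. Gaussian integration gives
\begin{equation}\label{fourier}
\widehat{FG}=\hat F*\hat G,\qquad \widehat{\Pi(F\bar G)}(\eta)=\int_0^\infty\Big(\frac\eta{\eta+\xi}\Big)^{1/2}\hat F(\eta+\xi)\overline{\hat G(\xi)}\,d\xi,
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{sup}
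\|F\|_\infty\le\|\hat F\|_{L^1}\lesssim|F|_1^{1/2}|F|_2^{1/2}.
\end{equation}
When $\hat F\in L^1$, the maximum of $|F|$ is attained at a real $\zeta$.

The operator $\Pi$ takes the even part in $x$ and then applies the Bergman projector of the upper half-plane with weight $(\Im\zeta)^{-1/2}$. The Bergman projector with weight $(\Im\zeta)^a$, $a>-1$, is bounded on the weighted $L^p$ space for $1<p<\infty$ \cite[Section 1]{BB}. So $\Pi$ is bounded on $L^p(\R^2)$ for these $p$.

The dilation field $Z=\frac12x\p_x+y\p_y$ commutes with $\Pi$, and $\widehat{ZF}=-(\eta\hat F)'$. Put $[F]=\int_0^\infty(|\hat F|/\eta+|\hat F'|)\,d\eta$.

\begin{lemma}[Decay]\label{decay}
We have $|\zeta F(\zeta)|\le[F]$ and $[\Pi g]\lesssim\|g\|_{L^1\cap L^2}+\|Zg\|_{L^1\cap L^2}$. If $g\in L^1$, then $\widehat{\Pi g}$ is continuous.
\end{lemma}

\begin{proof}
The first bound is an integration by parts. Next, $\widehat{\Pi g}(\eta)=c_0^{-1}\eta^{1/2}\int g\,\overline{e^{i\eta\zeta}}\,dxdy$ is continuous and is $O(\eta^{1/2}\|g\|_1)$. Using Cauchy--Schwarz for $\eta\ge1$, we get $\int|\widehat{\Pi g}|/\eta\lesssim\|g\|_{L^1\cap L^2}$. Apply this to $g$ and to $Zg$.
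\end{proof}

\section{Bilinear estimates}\label{s:bil}

Let $N\ge1$ and $I>0$ be dyadic. A \emph{wave of type $(N,I)$} is a function $e^{-itL}f$, where $f=f_N$, $\|f\|_2=1$, and the $y$-frequencies of $f$ lie in $[I,2I)$ or in $(-2I,-I]$. This forces $I\le4N^2$. In this section $u$ and $v$ are waves of types $(N,I)$ and $(N',J)$. Bernstein's inequality in $y$ and \eqref{agmon} give
\begin{equation}\label{bern}
\|u(t)v(t)\|_2^2\lesssim N'\min(I,J).
\end{equation}

\begin{proposition}[Bilinear estimate]\label{bil}
For every $\eps\in(0,1)$,
\[
\|uv\|_{L^2([0,1]\times\R^2)}^2\lesssim_\eps N^\eps\,\frac{\la I\ra^{1/2}}N\,N'\la J\ra.
\]
If $I\le6J$ and $N'\le N^{1-\eps}$, the factor $\la I\ra^{1/2}$ can be omitted.
\end{proposition}

\subsection{Short times}
Fix $|\eta|\sim I$ and $|\eta'|\sim J$, and consider finite sums
\begin{equation}\label{tensor}
F(t,x,x')=\sum_{m,n}a_{mn}e^{-it((2m+1)|\eta|+(2n+1)|\eta'|)}e_m(x,\eta)e_n(x',\eta'),\qquad\sum|a_{mn}|^2=1.
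\end{equation}
Write $F^\flat(t,x)=F(t,x,x)$. The relevant indices satisfy
\begin{equation}\label{indices}
(2m+1)I\sim N^2,\qquad(2n+1)J\lesssim N'^2.
\end{equation}

\begin{lemma}\label{short}
Let $\mathcal I$ be an interval of length $\tau$.
\begin{enumerate}
\item[(i)] If $\tau\min(I,J)\lesssim1$, then $\|F^\flat\|_{L^2(\mathcal I\times\R)}^2\lesssim\tau^{1/2}$.
\item[(ii)] Assume \eqref{indices}, with $N$ large, $J\ge N^{-2}$ and $\max(1,I/J)N'\lesssim N^{1-\eps}$. If $\tau\max(I,J)\lesssim1$, then $\|F^\flat\|_{L^2(\mathcal I\times\R)}^2\lesssim_\eps N^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $a=\sin(2\eta t)/\eta$ and $a'=\sin(2\eta't)/\eta'$. By Mehler's formula, the propagator of $-\p_x^2+\eta^2x^2$ has kernel $|2\pi a|^{-1/2}e^{-ixx_1/a}$, up to unimodular factors that depend on only one of $x,x_1$. The $TT^*$ kernel of the map $F(0)\mapsto F^\flat$, at time difference $t$, is the product of the two Mehler kernels. By Plancherel, it acts on $L^2(\R)$ with norm $|2\pi(a+a')|^{-1/2}$.

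If $2\min(|\eta|,|\eta'|)|t|\le1$, then $|a+a'|\ge|t|$. Indeed $\sin z/z\ge\frac34$ for $|z|\le1$, and $\sin z/z\ge-\frac14$ for all $z$. Integrating $|t|^{-1/2}$ proves (i), after splitting $\mathcal I$ into boundedly many pieces.

(ii) We use a virial identity in the spirit of \cite{PV}. Let $\mu=\max(I,J)$ and $\mathcal J(t)=\Im\int_{x>x'}\bar F(\p_x+\p_{x'})F$. Green's formula gives
\[
\dot{\mathcal J}+2\int_{x>x'}(\eta^2x+\eta'^2x')|F|^2=\int_{x=x'}\big(|\p_xF|^2-|\p_{x'}F|^2-\Re\bar F(\p_x^2-\p_{x'}^2)F\big)dx.
\]
Here $|\mathcal J|\lesssim N$, and the integral on the left is $O(\mu N)$. On the diagonal we have $-\p_x^2F=i\p_tF+\p_{x'}^2F-(\eta^2+\eta'^2)x'^2F$. Therefore
\begin{equation}\label{virial}
\Re\int\overline{F^\flat}\,i\p_tF^\flat dx\le\dot{\mathcal J}+C\mu N+C\int_{x=x'}\big(|\p_{x'}F|^2+|F||\p_{x'}^2F|+\mu^2|x'F|^2\big)dx.
\end{equation}
Take a real Schwartz function $\psi$, with compactly supported Fourier transform, such that $\psi\ge1$ on $[0,1]$. Let $\beta_j$ be the supremum of $\|\psi(\mu t)F^\flat\|_{L^2(\R^2)}^2$ when the largest allowed $n$ is increased by $2j$.

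Multiply \eqref{virial} by $\psi(\mu t)^2$ and integrate. Since $J\lesssim N'^2$, we have $\mu\lesssim N^{2-2\eps}$. So the spectrum of $i\p_t$ on $\psi(\mu t)F^\flat$ lies above $cN^2$, and the left side is at least $cN^2\|\psi(\mu t)F^\flat\|^2$. By \eqref{ladder}, each of $\p_{x'}F$ and $Jx'F$ is a sum of two terms $O(N')e^{\pm2i|\eta'|t}\tilde F$, where $\tilde F$ has the form \eqref{tensor} with $n$ shifted by one. We obtain
\[
\beta_j\le C_j\big(N^{-1}+N^{-2\eps}\beta_{j+1}\big).
\]
Also $\beta_j\lesssim\mu^{-1/2}\le N$ by (i). Iterating $\lceil1/\eps\rceil$ times gives $\beta_0\lesssim N^{-1}$. Time translations then give (ii).
\end{proof}

\subsection{Reduction to the interaction time}

\begin{lemma}\label{collision}
Let $N\ge\max(2,N')$ and $N^2J\ge C_0N'^2I$, with $C_0$ a large absolute constant. Put
\[
\tau=\frac1J\Big(\frac{N'}N+\frac I{N^2}\Big).
\]
Suppose that $\|F^\flat\|^2_{L^2(\mathcal I\times\R)}\le\beta$ for all intervals of length $\tau$ and all $F$ satisfying \eqref{tensor} and \eqref{indices}. Then $\|uv\|_{L^2(\R^3)}^2\lesssim J\beta$.
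\end{lemma}

\begin{proof}
Let $m,n$ run over the finitely many indices that occur in $u,v$. Put $c_m=\pm(2m+1)$ and $c'_n=\pm(2n+1)$, with the signs of the $y$-frequencies of $u$ and $v$. By assumption, $|c_m-c_n'|\gtrsim N^2/I$. Let $\chi(\eta)$ and $\tilde\chi(\eta')$ be smooth cutoffs at scales $I$ and $J$, equal to one on the frequency supports. For $\Phi\in\ell^2_{m,n}L^2(\R^2)$ set
\[
B\Phi=\sum_{m,n}\iint\Phi_{mn}\,\chi\tilde\chi\,e^{iy(\eta+\eta')-it(c_m\eta+c_n'\eta')}e_m(x,\eta)e_n(x,\eta')\,d\eta\,d\eta'.
\]
Then $uv=B\Phi$ for some $\Phi$ with $\|\Phi\|\lesssim1$. Plancherel in $y$, and Cauchy--Schwarz on each line $\eta+\eta'=\text{const}$, give
\begin{equation}\label{window}
\|B\Phi\|^2_{L^2(\mathcal I\times\R^2)}\lesssim\min(I,J)\,\beta\,\|\Phi\|^2.
\end{equation}
The operator $\mathcal T=-i(c_m-c'_n)^{-1}(\p_\eta-\p_{\eta'})$ is self-adjoint. Integration by parts gives $B\mathcal T\Phi=tB\Phi+B_1\Phi$, where in $B_1$ the derivative falls on $\chi\tilde\chi e_me_n$. By \eqref{ladder},
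\[
(\p_\eta-\p_{\eta'})(e_me_n)=\frac{(\p_xe_m)(xe_n)}{2\eta}-\frac{(xe_m)(\p_xe_n)}{2\eta'}+\Big(\frac1{4\eta}-\frac1{4\eta'}\Big)e_me_n.
\]
So $B_1$ is a finite sum of operators like $B$, with Hermite indices shifted by at most one. Since $J\le4NN'$, their coefficients are bounded by
\[
\frac{CI}{N^2}\Big(\frac{NN'}{IJ}+\frac1I+\frac1J\Big)\lesssim\tau.
\]
At fixed $(\eta,\eta')$, a shift only produces a unimodular function of $t$. Hence $\tau^{-1}B_1$ also satisfies \eqref{window}.

For $j\in\mathbb Z$ let $\Phi_j=(\mathcal T-j\tau+i\tau)^{-1}\Phi$. Then $B\Phi=(t-j\tau+i\tau)B\Phi_j+B_1\Phi_j$, so that
\[
\|B\Phi\|^2_{L^2([j\tau,(j+1)\tau]\times\R^2)}\lesssim J\beta\,\tau^2\|\Phi_j\|^2.
\]
The spectral theorem gives $\sum_j\tau^2\|\Phi_j\|^2\lesssim\|\Phi\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bil}]
Call $\mathcal B$ the left side. By \eqref{bern}, we may assume that $N$ is large and $J\ge N^{-2}$. Split $[0,1]$ into intervals of length comparable to $\la\min(I,J)\ra^{-1}$. Lemma \ref{short}(i) and the argument for \eqref{window} give
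\[
\mathcal B\lesssim\min(I,J)\la\min(I,J)\ra^{1/2}\le\la J\ra\min\{\la I\ra^{1/2},J^{1/2}\}.
\]
This suffices if $N'>N^{1-\eps}$ or if $N^2J<C_0N'^2I$. Otherwise Lemma \ref{collision} applies, with $\tau J\lesssim1$, and there are two cases.

If $IN'\le6JN^{1-\eps}$, then $I\lesssim NN'$. So $\tau\sim N'/(NJ)$ and $\tau I\lesssim1$. Lemma \ref{short}(ii) gives $\mathcal B\lesssim J/N$. For large $N$, the hypotheses of the last assertion put us in this case.

If $IN'>6JN^{1-\eps}$, Lemma \ref{short}(i) gives
\[
\mathcal B\lesssim J\tau^{1/2}\le(JN'/N)^{1/2}+(IJ)^{1/2}/N\lesssim N^{\eps/2}I^{1/2}N'/N.\qedhere
\]
\end{proof}

\section{Local well-posedness and its optimality}\label{s:lwp}

\begin{proposition}[Trilinear estimate]\label{tri}
Let $0\le\rho\le1$ and $\frac32<\ell<k+\rho$. For $u_j=e^{-itL}f_j$ and any interval $\mathcal I$ of length at most one,
\[
\Big\|\int_{\mathcal I}e^{itL}(u_1\bar u_2u_3)\,dt\Big\|_{H^\ell}\lesssim\prod_{j=1}^3\|f_j\|_{\cX^k_\rho}.
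\]
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_4$ be waves of types $(N_j,I_j)$. Put
\[
\Lambda=\Big|\int_{\mathcal I}\int u_1\bar u_2u_3\bar u_4\Big|,\qquad w_j=N_j^k\la I_j\ra^{\rho/2},\qquad N=\max(N_1,N_2,N_3).
\]
By duality, it suffices to bound $N_4^\ell\Lambda/(w_1w_2w_3)$ by a quantity that is summable over all types.

Move powers of $1+L$ from $u_4$ to the other factors, and argue as for \eqref{bern}. For every even $n\ge0$ this gives $\Lambda\lesssim_n(N/N_4)^nN^2\min_jI_j^{1/2}$. That bound is summable over the types with $N_4>N^{1+\eps}$, and over those with $\min_jI_j<N^{-C}$ if $C$ is large. For each $N$ there remain $O(\log^7(2N))$ types. So it is enough to gain a negative power of $N$ for these.

Let $\delta=k+\rho-\frac32>0$. Since $\rho\le1$, we have $(N_j\la I_j\ra)^{1/2}\lesssim N_j^{-\delta}w_j$. A geometric mean of \eqref{bern} and Proposition \ref{bil} gives, in $L^2(\mathcal I\times\R^2)$,
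\begin{equation}\label{interp}
\|u_au_b\|\lesssim N^{\eps}\la I_a\ra^{\rho/4}N_a^{-\rho/2}N_b^{-\delta}w_b.
\end{equation}
The factor $\la I_a\ra^{\rho/4}$ is absent if $I_a\le6I_b$ and $N_b\le N_a^{1-\eps}$.

If $\Lambda\neq0$, then $I_4\le6\max(I_1,I_2,I_3)$. From now on only moduli are used. So we may assume that $N_1=N$, and that $I_4\le6I_1$ or $I_4\le6I_2$.

Suppose that $I_4\le6I_1$, or that $I_4\le6I_2$ and $N_2\le N_4^{1-\eps}$. Then
\[
N_4^\ell\Lambda\le N_4^\ell\|u_1u_3\|\|u_4u_2\|\lesssim N^{2\eps}N_4^{\ell-\rho/2}N^{-k-\rho/2}w_1w_2w_3\le N^{C\eps+\ell-k-\rho}w_1w_2w_3.
\]
Otherwise $I_4\le6I_2$ and $N_2>N_4^{1-\eps}$, and
\[
N_4^\ell\Lambda\le N_4^\ell\|u_2u_3\|\|u_4u_1\|\lesssim N^{2\eps-\delta}N_4^{\ell-\rho/2}N_2^{-k-\rho/2}w_1w_2w_3\le N^{C\eps-\delta}w_1w_2w_3.
\]
Both powers of $N$ are negative for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The linear flow and complex conjugation are isometries of $\cX^k_\rho$. By Lemma \ref{alg}, the contraction principle gives the solution, the existence time and the Lipschitz dependence. Uniqueness follows from Gronwall's inequality in $L^2$.

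For $t\ge0$ we have $u(t)=e^{-itL}u_0+\int_0^te^{-itL}g(t')dt'$, where $g(t')=-i\sigma e^{it'L}\cN(u(t'))$ is continuous with values in $\cX^k_\rho$. Insert this formula in the three factors of $\cN(u)$ in the Duhamel integral. By Fubini's theorem, the result is a superposition of the expressions in Proposition \ref{tri}, over intervals $[\max_jt_j',t]$. Thus $u-e^{-itL}u_0$ is bounded in $H^\ell$ for every $\ell<k+\rho$. It is continuous in $L^2$, hence in these spaces by interpolation. Negative times are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\varphi\in\cD$ with $\operatorname{supp}\hat\varphi\subset(1,2)$ and $\varphi(0)=1$. Put $K_j=2^{j!}$ and $\varphi_j=\varphi(K_j\zeta)$, so that $\|\varphi_j\|_2\sim K_j^{-3/4}$. Then $u_0=\sum_jj^{-2}K_j^{3/4-s/2}\varphi_j$ belongs to $H^s$. The $\varphi_j$ lie in distinct blocks of the randomization, so
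\[
u_0^\omega=\sum_jc_j\varphi_j,\qquad c_j=X_jj^{-2}K_j^{3/4-s/2},
\]
with independent standard Gaussian variables $X_j$. Almost surely $\sum|c_j|<\infty$, $\sum c_j\ne0$, and $|X_j|\ge1$ for infinitely many $j$. Fix such an $\omega$, and let $j\to\infty$ along these indices.

Suppose that $u$ is a solution in \eqref{affine} with $\ell>s$. Then $U(t,x,y)=u(t,x,y+t)$ is bounded and continuous, and $U=u_0^\omega+V$ with $V\in C([0,T],H^\ell)$. Since $(L-D)\varphi_j=0$,
\[
i(V(T),\varphi_j)=\sigma\int_0^T(\cN(U),\varphi_j)\,dt.
\]
Let $B_j=V+\sum_{i<j}c_i\varphi_i$. Then $\|B_j\|_{H^\ell}\lesssim K_{j-1}^{\ell/2}$ and $\|U-B_j-c_j\varphi_j\|_2\lesssim K_{j+1}^{-3/4}$. As $H^\ell$ is an algebra,
\[
\Big|\int_0^T(\cN(B_j+c_j\varphi_j)-\cN(B_j),\varphi_j)\,dt\Big|\lesssim\big(K_{j-1}^{3\ell/2}K_j^{-\ell/2}+K_{j+1}^{-3/4}\big)K_j^{-3/4}=o\big(|c_j|K_j^{-3/2}\big).
\]
On the other hand, $B_j\to U$ uniformly, $c_j\to0$ and $\int\bar\varphi^2=0$. After rescaling, dominated convergence shows that the integral, divided by $c_jK_j^{-3/2}$, tends to $2\|\varphi\|_2^2\int_0^T|U(t,0,0)|^2dt$. This is positive, since $U(0,0,0)=\sum c_j\neq0$. We have reached a contradiction.
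\end{proof}

\section{The resonant equation and its traces}\label{s:res}

We consider the resonant equation, and its version driven by a function $b\in L^2(0,T)$:
\begin{gather}
i\p_tF=\Pi\cN(F),\label{R}\\
i\p_tG=\Pi\big(\cN(b+G)-\cN(b)\big)=\Pi\big(\cN(G)+2b|G|^2+\bar bG^2\big)+2|b|^2G.\label{Db}
\end{gather}
In \eqref{Db} we used $\Pi\bar G=0$. Its last term is removed by dividing $G$ and $b$ by $\Omega_b(t)=\exp(-2i\int_0^t|b|^2)$.

Both are ordinary differential equations in $\cH^2$. The set of $(G(0),b)\in\cH^2\times L^2$ for which $G$ exists on $[0,T]$ is open. On it, $G$ depends continuously on $(G(0),b)$ and smoothly on $G(0)$. Since $L=D$ on $\cH$, Moser's product estimate in $y$ gives
\begin{equation}\label{moser}
\|G(t)\|_{H^{2n}}\le C_n\|G(0)\|_{H^{2n}}\exp\Big(C_n\int_0^t(\|G\|_\infty^2+|b|^2)\Big).
\end{equation}
If $G(0)\in\cD$, then
\begin{equation}\label{Gdecay}
|G(t,\zeta)|\lesssim\la\zeta\ra^{-1}\qquad\text{on }[0,T].
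\end{equation}
Indeed, $G(t,\lambda\zeta)$ solves the same equation, and differentiating in $\lambda$ gives $ZG\in C([0,T],\cH^2)$. Lemma \ref{decay}, applied to the quadratic and cubic terms, then bounds $[G(t)]$.

\subsection{Superposition of two scales}

\begin{lemma}\label{super}
Let $F\in C([0,T],\cH^\infty)$ solve \eqref{R}, and let $b(t)=F(t,0)$. Let $G$ solve \eqref{Db} on $[0,T]$, with $G(0)\in\cD$. Fix $\alpha\in[0,1)$, and put $\kappa=\frac{1-\alpha}2$, $n=\lfloor K^\alpha\rfloor$, $h=K^\kappa$ and
\[
U(t,\zeta)=F(t,\zeta/K)+\sum_{j=0}^{n-1}G(t,\zeta-jh).
\]
For large $K$, the solution $W$ of \eqref{R} with $W(0)=U(0)$ belongs to $C([0,T],\cH^\infty)$. Moreover $\sup_t\|W-U\|_\infty\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Write $U=F_K+\Gamma$ and $\Gamma=\sum G_j$. By \eqref{Gdecay}, at each point the sum of all the $|G_j|$ but the nearest one is $O(h^{-1}\log K)$. Hence $|\Gamma|\lesssim1$ and $|\zeta\Gamma|\lesssim nh$. We have $\Pi\cN(U)-i\p_tU=\Pi(\mathcal E_1+\mathcal E_2)$, where
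\begin{align*}
\mathcal E_1&=\cN(F_K+\Gamma)-\cN(F_K)-\cN(b+\Gamma)+\cN(b),\\
\mathcal E_2&=\cN(b+\Gamma)-\cN(b)-\sum_j\big(\cN(b+G_j)-\cN(b)\big).
\end{align*}
Since $|F_K-b|\lesssim|\zeta|/K$, we get $|\mathcal E_1|\lesssim nh/K\le K^{-\kappa}$. Also $|\mathcal E_2|\lesssim K^{-\kappa}\log K$. Both errors are $O(\sum|G_j|)$ pointwise, so they are $O(K)$ in $L^2$. Therefore they are $O(K^{-\kappa/2})$ in $L^p$, for a fixed large $p>3/\kappa$.

Let $r=W-U$. As long as $\|r\|_\infty\le1$, the boundedness of $\Pi$ on $L^p$ and Gronwall's inequality give $\|r\|_p\lesssim K^{-\kappa/2}$. In addition, \eqref{moser} gives $\|\p_\zeta r\|_\infty\lesssim\|r\|_{H^4}\lesssim K$. So $|r|\ge\frac12\|r\|_\infty$ on a half-disc of radius $\varrho\sim\|r\|_\infty/K$ centred on the real axis. Its measure for $dxdy$ is $c\varrho^{3/2}$. Thus
\[
\|r\|_\infty^{p+3/2}\lesssim K^{3/2}\|r\|_p^p\lesssim K^{(3-p\kappa)/2}\to0.
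\]
A continuity argument and \eqref{moser} finish the proof.
\end{proof}

\subsection{Attainable traces}
Let $\cA_T$ be the closure in $L^2(0,T)$ of the set of traces $F(\cdot,0)$ of solutions $F\in C([0,T],\cH^\infty)$ of \eqref{R}. It contains $0$. Lemma \ref{super} with $\alpha=0$ and continuity in $b$ show that
\begin{equation}\label{add}
b\in\cA_T,\quad G\text{ solves \eqref{Db} on }[0,T],\quad G(0)\in\cD\quad\Longrightarrow\quad b+G(\cdot,0)\in\cA_T.
\end{equation}
In the rest of this section, $\|\cdot\|$ is the $L^2$ norm in $t$.

\begin{proposition}\label{traces}
There is $\eps_0>0$ such that $\cA_T$ contains every $b_0\in W^{1,2}(0,T)$ with $b_0(T)=0$ and $T\|b_0\|^3\|\dot b_0\|\le\eps_0$.
\end{proposition}

\begin{proof}
By the symmetry $F\mapsto\mu F(\mu^2t)$, we may take $T=1$. Then $\|b_0\|\le\|\dot b_0\|$, so $\|b_0\|^4\le\eps_0$.

\step{Step 1: a flow that preserves $\cA_1$.}
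For $h\in\mathbb C$ let $\mathcal V_h(b)=\Omega_b\,(h-\int_0^t\overline{\Omega_b}\,b)$. This vector field is locally Lipschitz on $L^2(0,1)$, and $|\mathcal V_h(b)|\le|h|+\|b\|$. We claim that
\begin{equation}\label{tangent}
\operatorname{dist}(b+\eps^2\mathcal V_h(b),\cA_1)=o(\eps^2)\qquad\text{for all }b\in\cA_1.
\end{equation}
Take $\varphi,\psi\in\cD$ with $\varphi(0)=0$ and $\psi(0)=h$, and put $\nu=\Pi(|\varphi|^2)(0)$. For small $\eps$, the solution of \eqref{Db} with $G(0)=\eps\varphi+\eps^2\psi$ exists on $[0,1]$. One Picard iteration gives
\[
G(t,0)=\eps^2\Omega_b\Big(h-2i\nu\int_0^t\overline{\Omega_b}\,b\Big)+O(\eps^3).
\]
By \eqref{add}, it suffices to make $\nu$ arbitrarily close to $-i/2$. By \eqref{fourier},
\[
\nu=\iint_{\eta>\xi}(1-\xi/\eta)^{1/2}\hat\varphi(\eta)\overline{\hat\varphi(\xi)}\,d\eta\,d\xi.
\]
Let $z_0,\dots,z_n=z_0$ be equally spaced, clockwise, on a circle of area $\frac14$. Take $\hat\varphi=\sum_j(z_j-z_{j-1})\chi_j$, where $\chi_j$ is a smooth probability density supported in $(\lambda^j,2\lambda^j)$. Then $\varphi(0)=0$. For large $\lambda$,
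\[
\nu=\sum_j(z_j-z_{j-1})\overline{z_{j-1}}+O(1/n).
\]
As $n\to\infty$, the sum tends to $\oint\bar z\,dz=-i/2$. This proves \eqref{tangent}.

By \cite{Br}, a closed subset of a Banach space is forward invariant under a locally Lipschitz vector field that satisfies the tangency condition \eqref{tangent}. So the forward flow of $\p_\theta b=\mathcal V_{h(\theta)}(b)$ preserves $\cA_1$ when $h$ is piecewise constant. By approximation, the same holds when $h$ is continuous. This flow can be written as
\begin{equation}\label{FL}
\p_\theta b=p,\qquad\p_tp=-b-2i|b|^2p,\qquad p(\theta,0)=h(\theta),
\end{equation}
which is a form of the Fokas--Lenells equation \cite{LF}.

\step{Step 2: backward decay.}
For $\theta\le0$, let $(\beta,p)$ solve the first two equations of \eqref{FL}, with $\beta(0,\cdot)=b_0$ and $p(\theta,1)=0$. Thus $p=\Omega_\beta\int_t^1\overline{\Omega_\beta}\beta$, and we have an ordinary differential equation in $W^{1,2}(0,1)$. Note that $\beta(\theta,1)=0$, $|p|\le\|\beta\|$ and $|\beta|^2\le2\|\beta\|\|\p_t\beta\|$. Direct differentiation gives
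\[
\p_\theta|\beta|^2+\p_t|p|^2=0,\qquad\p_\theta e+\p_tf=0,
\]
where $e=|\p_t\beta|^2+|\beta|^2\Im(\bar\beta\p_t\beta)$ and $f=|\beta|^2(1-\Im(\bar\beta p))$.

The first identity shows that $\|\beta\|$ is nondecreasing in $\theta$, so $\|\beta\|\le\|b_0\|$. Since $\int|\beta|^3|\p_t\beta|\le2\|\beta\|^2\|\p_t\beta\|^2$, the quantity $\mathcal E=\int_0^1(1+t)e\,dt$ is comparable to $\|\p_t\beta\|^2$. As long as $|\beta p|\le\frac12$, the second identity gives
\[
\mathcal E'(\theta)=f(\theta,0)+\int_0^1f\,dt\ge\tfrac12\|\beta\|^2.
\]
Then $\|\p_t\beta\|\lesssim\|\dot b_0\|$, and so $|\beta p|^2\lesssim\eps_0$. For small $\eps_0$, the solution therefore exists for all $\theta\le0$, and $\int_{-\infty}^0\|\beta\|^2d\theta<\infty$. By monotonicity,
\begin{equation}\label{back}
|\theta|\,\|\beta(\theta)\|^2\to0\qquad\text{as }\theta\to-\infty.
\end{equation}

\step{Step 3: forward stability.}
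Put $h(\theta)=p(\theta,0)$. Let $b$ solve $\p_\theta b=\mathcal V_{h(\theta)}(b)$ with $b(\theta_0)=0$, where $\theta_0<0$. By Step 1, $b(0)\in\cA_1$. The functions $r=b-\beta$ and $q=\p_\theta r$ satisfy
\[
\p_tq=-r-2i|b|^2q-2ig,\qquad q(\theta,0)=0,\qquad g=(|b|^2-|\beta|^2)p.
\]
Here $\|g\|_{L^1}\le(2\|\beta\|+\|r\|)\|\beta\|\|r\|$. So $|q|\lesssim\|r\|$ while $\|r\|\le1$. Integrating $\p_\theta|r|^2+\p_t|q|^2\le4|g||q|$ in $t$, we get
\[
\p_\theta\|r\|^2\lesssim\big(\|\beta\|^2+\|\beta\|\|r\|\big)\|r\|^2.
\]
By \eqref{back} and Cauchy--Schwarz, $\|\beta(\theta_0)\|\int_{\theta_0}^0\|\beta\|\,d\theta\to0$ as $\theta_0\to-\infty$. Gronwall's inequality and a continuity argument give $\|r\|\le C\|\beta(\theta_0)\|$ on $[\theta_0,0]$, with $C$ independent of $\theta_0$. Hence $b(0)\to b_0$, and $b_0\in\cA_1$.
\end{proof}

\section{Slowly driven ground states}\label{s:gs}

For $G\in\cH^1\setminus\{0\}$ put
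\[
M=\|G\|_2^2,\qquad P=\la DG,G\ra,\qquad E=\|G\|_4^4,\qquad S=\int|G|^2G.
\]
The first three are conserved by \eqref{R}. The embedding in $L^6$ and scaling give $E\le C_*M^{1/2}P^{3/2}$, where we take $C_*$ optimal. The deficit
\[
d(G)=\log\big(C_*M^{1/2}P^{3/2}/E\big)\ge0
\]
is smooth, and is invariant under $G\mapsto aG(\lambda\zeta+y_0)$. Its zeros are the \emph{ground states}. Its gradient, an element of $\cH^{-1}$, is
\[
\nabla d=\frac4ER,\qquad R(G)=\omega G+cDG-\Pi\cN(G),\qquad\omega=\frac E{4M},\quad c=\frac{3E}{4P}.
\]
Let $\cR$ be the real subspace of $\cH^1$ on which $\hat G$ is real, so that $\cH^1=\cR\oplus i\cR$ orthogonally. Fix $M_1>0$ with $M_1\neq1$. Let $\cQ$ be the set of ground states with $\hat Q\ge0$, $P=1$, and $M$ between $1$ and $M_1$. Constants in this section may depend on $M_1$.

\begin{proposition}\label{drive}
Let $Q_0\in\cQ$ with $M(Q_0)=1$. For small $\gamma>0$, there are $T\lesssim\gamma^{-1}$, a function $b$ with $|b|+|\dot b|\lesssim\gamma$, and a solution $G\in C([0,T],\cH^\infty)$ of \eqref{Db}, such that
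\[
G(0)=Q_0,\qquad P(G(T))=1,\qquad M(G(T))=M_1,\qquad d(G(T))\lesssim\gamma^2.
\]
\end{proposition}

\subsection{Ground states}
For $q,p\in\cR$, with $q$ near $\cQ$ and $p$ small, we have in $\cH^{-1}$
\begin{equation}\label{expand}
R(q+ip)=R(q)+iA_qp+O(\|p\|_{H^1}^2),\qquad A_qp=\omega p+cDp-\Pi(2|q|^2p-q^2\bar p).
\end{equation}
This uses that $M$, $P$ and $E$ are even in $p$. Both $R(q)$ and $A_qp$ have real Fourier transforms.

\begin{lemma}\label{gs}
\begin{enumerate}
\item[(i)] The set $\cQ$ is compact in $\cH^1$ and contains elements of every allowed mass. For $Q\in\cQ$ we have $\hat Q>0$ and $S(Q)>0$.
\item[(ii)] Suppose $P(G_n)=1$, $M(G_n)$ lies between $1$ and $M_1$, and $d(G_n)\to0$. Then $\operatorname{dist}(e^{i\theta_n}G_n(\cdot+y_n),\cQ)\to0$ for some real $\theta_n,y_n$.
\item[(iii)] For $Q\in\cQ$, the operator $A_Q$ is an isomorphism plus a compact operator. Its kernel in $\cR$ is contained in $\operatorname{span}(Q,DQ)$.
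\end{enumerate}
\end{lemma}

\begin{proof}
Sequences as in (ii) exist with any prescribed mass, by scaling. Apply $E\le C_*M^{1/2}P^{3/2}$ to the parts of $G_n$ with frequencies below $1/K$ and above $K$. For large $K$ they are uniformly small in $L^4$. So the remaining part is bounded below in $L^4$, hence in $L^\infty$. After a real translation, a subsequence therefore converges weakly to some $Q\neq0$. It also converges pointwise for $x\ne0$.

Let $a,a'\in(0,1]$ be the fractions of $M$ and $P$ carried by $Q$. The Brezis--Lieb lemma \cite{BrL} gives
\[
1\le a^{1/2}a'^{3/2}+(1-a)^{1/2}(1-a')^{3/2}.
\]
Hence $a=a'=1$, and the convergence is strong.

We next use a Fourier rearrangement, as in \cite{LS}. If $g=\hat Q$ for a ground state $Q$, then $E(Q)=c_0\int\eta^{-1/2}|g*g|^2$. So $|g|$ also defines a ground state, and $|g*g|=|g|*|g|$. The equation $R=0$ and Lemma \ref{decay} show that $g$ is continuous. By the equation for $|g|$ and \eqref{fourier}, the open set $O=\{g\ne0\}$ contains $(O+O-O)\cap(0,\infty)$. Hence $O=(0,\infty)$. The equality $|g*g|=|g|*|g|$ now says that $\arg g(\eta)+\arg g(\xi)$ depends only on $\eta+\xi$. So $\arg g$ is affine. This proves (ii). It also proves (i), because $g\mapsto|g|$ is continuous on $\cH^1$ and $S(Q)=c_0\int\eta^{-1/2}(g*g)g$ when $g>0$.

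For (iii), if $p_n\rightharpoonup0$ in $\cH^1$, then $|p_n|^2\rightharpoonup0$ in $L^2$, so $\|Qp_n\|_2\to0$. This gives the compactness. Write $\hat p=\alpha g$. Using $R(Q)=0$ in the term $\omega+cD$ and symmetrizing, we find
\[
\la A_Qp,p\ra=\frac{c_0}4\int_{\eta_1+\eta_3=\eta_2+\eta_4}\frac{g_1g_2g_3g_4}{(\eta_1+\eta_3)^{1/2}}\,(\alpha_1-\alpha_2+\alpha_3-\alpha_4)^2\,d\eta_1d\eta_2d\eta_3,
\]
where $g_j=g(\eta_j)$ and $\alpha_j=\alpha(\eta_j)$. If $A_Qp=0$, then $\alpha$ is continuous, and this identity forces it to be affine.
\end{proof}

The Hessian of $d$ may be degenerate along $\cR$. The next lemma, a Lyapunov--Schmidt reduction, provides regular profiles to use in place of a manifold of ground states.

\begin{lemma}\label{profile}
There is a smooth map $q\mapsto\Psi\in\cR$, defined near $\cQ$ in $\cR$, such that for every $n$
\begin{gather*}
\|q-\Psi\|_{H^1}+\|R(\Psi)\|_{H^n}+\|\nabla^2d(\Psi)Z\Psi\|_{H^{-1}}\lesssim\|R(q)\|_{H^{-1}},\\
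\|\Psi\|_{H^n}+\|Z\Psi\|_{H^1}+\|\la\zeta\ra\Psi\|_\infty\lesssim1,\qquad
\|\Psi'(q)v\|_{H^n}+\|Z\Psi'(q)v\|_{H^1}\lesssim\|v\|_{H^{-1}}.
\end{gather*}
\end{lemma}

\begin{proof}
At $Q\in\cQ$, the Hessian of $d$ is nonnegative, and is a coercive form plus a compact one. Since $\cQ$ is compact, there are finitely many $k_j\in\cD\cap\cR$ such that $\nabla^2d+\sum k_j\otimes k_j$ is uniformly coercive near $\cQ$ in $\cR$. For $q$ close to $\cQ$, the gradient $\nabla d(q)$ is small. Hence the function
\[
\Phi\mapsto d(\Phi)+\tfrac12\sum_j\la\Phi-q,k_j\ra^2
\]
has a unique critical point $\Psi$ in a ball of fixed radius around $q$. It depends smoothly on $q$, and
\[
\|\Psi-q\|_{H^1}\lesssim\|R(q)\|_{H^{-1}},\qquad\nabla d(\Psi)=\sum_j\la q-\Psi,k_j\ra k_j.
\]
The last equation reads
\begin{equation}\label{ell}
\Psi=(\omega+cD)^{-1}\Big(\Pi\cN(\Psi)+\frac E4\sum_j\la q-\Psi,k_j\ra k_j\Big).
\end{equation}
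As $\cN(\Psi)\in L^2$, we get $\Psi\in H^2$, and then $\Psi\in H^n$ by iteration. The profile depends on $q$ only through the numbers $\la q,k_j\ra$, so $\|\Psi'(q)v\|_{H^1}\lesssim\|v\|_{H^{-1}}$. Differentiating \eqref{ell} upgrades this to $H^n$.

Put $\Psi_\lambda=\Psi(\lambda\zeta)$ and $k_j^\lambda=\lambda^{3/2}k_j(\lambda\zeta)$. The dilation invariance of $d$ gives
\[
\nabla d(\Psi_\lambda)=\sum_j\la q-\Psi,k_j\ra k_j^\lambda=\sum_j\big(\la q,k_j\ra-\la\Psi_\lambda,k_j^\lambda\ra\big)k_j^\lambda.
\]
Dilations are strongly continuous, and $k_j^\lambda$ is smooth in $\lambda$. By uniqueness in the implicit function theorem, $\Psi_\lambda\in\cH^1$ is locally a smooth function of $\lambda$ and the $\la q,k_j\ra$, with uniform bounds. Differentiating at $\lambda=1$ gives the estimates that involve $Z$. Finally, Lemma \ref{decay} and \eqref{ell} give $[\Psi]\lesssim1$.
\end{proof}

\subsection{Proof of Proposition \ref{drive}}

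\step{Step 1: the feedback.}
We solve
\begin{equation}\label{feed}
\p_tG=-i\Pi\cN(G)+\gamma X(G),\qquad X(G)=\pm\Pi\big(2S|G|^2-\bar SG^2\big),\qquad G(0)=Q_0,
\end{equation}
where $S=S(G)$ and the sign is that of $M_1-1$. This is \eqref{Db} without its last term, for the drive $\beta=\pm i\gamma S$. So $\Omega_\beta G$ solves \eqref{Db} with $b=\Omega_\beta\beta$. We have $Q_0=\Psi(Q_0)\in\cH^\infty$, and
\[
\dot P=0,\qquad\dot M=\pm2\gamma|S|^2,\qquad\dot d=\gamma\la\nabla d(G),X(G)\ra.
\]
The first identity uses $(G^2,DG)=2\int|G|^2DG$.

We work on the maximal interval $[0,T)$ on which $G$ exists, $M\neq M_1$, and
\begin{equation}\label{boot}
d(G)<\gamma,\qquad\|Dw\|_2<\gamma^{1/3},
\end{equation}
where $w$ is defined in Step 2. By Lemma \ref{gs}, $|S|\gtrsim1$ on this interval. Hence $T\lesssim\gamma^{-1}$.

\step{Step 2: modulation.}
Fix $e\in\cD\setminus\{0\}$ with $\hat e\ge0$. For $Q\in\cQ$, the matrix $(\la Q,D^{i+j}e\ra)_{0\le i,j\le1}$ is positive definite, because $\hat Q>0$. Lemma \ref{gs} and the implicit function theorem give $C^1$ functions $\theta(t),Y(t)$ such that
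\[
G=e^{-i\theta}V(t,\zeta-Y),\qquad V=q+ip,\qquad q,p\in\cR,\qquad\la p,e\ra=\la p,De\ra=0,
\]
with $V$ close to $\cQ$. With $a_0=\dot\theta-\omega(V)$ and $a_1=\dot Y-c(V)$, we have
\begin{equation}\label{Veq}
\p_tV=iR(V)+ia_0V+ia_1DV+\gamma X(V).
\end{equation}
Put $\Psi=\Psi(q)$, $w=V-\Psi$ and $\delta=\sqrt d+\gamma$. Note that $w(0)=0$.

Since $d$ is nonnegative and has bounded Hessian near $\cQ$, we have $\|R(V)\|_{H^{-1}}\lesssim\sqrt d$. Lemma \ref{gs}(iii), the orthogonality conditions and the compactness of $\cQ$ give $\|p\|_{H^1}\lesssim\|A_qp\|_{H^{-1}}$. So \eqref{expand} and Lemma \ref{profile} yield
\begin{equation}\label{small}
\|p\|_{H^1}+\|R(q)\|_{H^{-1}}+\|w\|_{H^1}\lesssim\sqrt d.
\end{equation}
By \eqref{boot}, $V$ is bounded in $H^2$. Hence $\|X(V)-X(\Psi)\|_{H^j}\lesssim\|w\|_{H^j}$ for $j=1,2$. Testing \eqref{Veq} against $ie$ and $iDe$ gives
\begin{equation}\label{speeds}
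|a_0|+|a_1|+\|\p_tV\|_{H^{-1}}\lesssim\delta.
\end{equation}

\step{Step 3: the deficit stays of size $\gamma^2$.}
The direct bound $|\dot d|\lesssim\gamma\sqrt d$ is too weak on times of order $\gamma^{-1}$. We remove the main part of $\dot d$ with a corrector. Define
\[
\Xi=\frac4{E(\Psi)}\big(X(\Psi)-\alpha_0\Psi-\alpha_1Z\Psi\big)\in\cR,
\]
with real $\alpha_0,\alpha_1$ chosen so that $\la\Xi,\Psi\ra=\la\Xi,D\Psi\ra=0$. This linear system has determinant $\frac12M(\Psi)P(\Psi)$, because $\la Z\Psi,\Psi\ra=-\frac34M(\Psi)$ and $\la Z\Psi,D\Psi\ra=-\frac14P(\Psi)$. By Lemma \ref{profile} and \eqref{speeds}, $\|\Xi\|_{H^1}\lesssim1$ and $\|\p_t\Xi\|_{H^1}\lesssim\delta$.

The invariances of $d$ give $\la\nabla d(V),V\ra=0$ and $\la\nabla d(\Psi),Z\Psi\ra=0$. By Lemma \ref{profile} and \eqref{small}, it follows that
\begin{align*}
\la\nabla d(V),\Psi\ra&=-\la\nabla d(V),w\ra=O(\delta^2),\\
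\la\nabla d(V),Z\Psi\ra&=\la\nabla^2d(\Psi)Z\Psi,w\ra+O(\delta^2)=O(\delta^2).
\end{align*}
Consequently $\la R(V),\Xi\ra=\la\nabla d(V),X(V)\ra+O(\delta^2)$.

Let $\Theta=\la V,i\Xi\ra=\la p,\Xi\ra$, so that $|\Theta|\lesssim\sqrt d$. By \eqref{Veq}, the choice of $\Xi$, and $X(\Psi)\in\cR$,
\[
\dot\Theta=\la R(V),\Xi\ra+\la a_0w+a_1Dw,\Xi\ra+\gamma\la X(V)-X(\Psi),i\Xi\ra+\la p,\p_t\Xi\ra.
\]
The last three terms are $O(\delta^2)$. Therefore $|\frac d{dt}(d-\gamma\Theta)|\lesssim\gamma(d+\gamma^2)$. Since $d(Q_0)=0$ and $T\lesssim\gamma^{-1}$, Gronwall's inequality gives
\begin{equation}\label{dsmall}
d(G)\lesssim\gamma^2\qquad\text{on }[0,T).
\end{equation}

\step{Step 4: the equation for $Dw$.}
We now have $\|w\|_{H^1}\lesssim\gamma$ and $\dot Y\gtrsim1$. By \eqref{sup} and \eqref{boot}, $\|w\|_\infty\lesssim\gamma^{2/3}$. From \eqref{Veq},
\begin{equation}\label{weq}
\p_tw=i\dot\theta w+\dot Y\p_yw-i\Pi\big(2|\Psi|^2w+\Psi^2\bar w+\cN_2\big)+\gamma\big(X(V)-X(\Psi)\big)+f.
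\end{equation}
Here $\cN_2=2\Psi|w|^2+\bar\Psi w^2+|w|^2w$, and
\[
f=iR(\Psi)+i(\dot\theta-\omega(\Psi))\Psi+i(\dot Y-c(\Psi))D\Psi+\gamma X(\Psi)-\p_t\Psi
\]
satisfies $\|f\|_{H^4}\lesssim\gamma$. Put $\phi=Dw$. We need three estimates.

First, in the formula \eqref{fourier} for $\Pi(\Psi^2\bar w)$ we bound $\eta$ by $\eta+\xi$ and take absolute values. This gives
\[
\|\Pi(\Psi^2\bar w)\|_{H^4}\lesssim\|\la\eta\ra^2\widehat{\Psi^2}\|_{L^1}\|w\|_2\lesssim\gamma.
\]
Second, the vector field $\bar\p=\p_x+xD$ annihilates $\cH$, and $\bar\p^*\bar\p=L-D\ge2|D|$ on $\cH^\perp$. So $\|D(1-\Pi)g\|_2\le\|\bar\p g\|_{H^1}$. Taking $g=|\Psi|^2w$, for which $\bar\p g=w\,\bar\p|\Psi|^2$, we obtain
\[
\|D\Pi(|\Psi|^2w)-|\Psi|^2\phi\|_2\lesssim\|w\|_{H^1}\lesssim\gamma.
\]
Third, $|D\cN_2|\lesssim(|\Psi||w|+|w|^2)|\phi|+|w|^2$, which is $O(\gamma)$ in $L^2$.

Together these estimates give
\begin{equation}\label{transport}
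\p_t\phi=i(\dot\theta-2|\Psi|^2)\phi+\dot Y\p_y\phi+O_{L^2}(\gamma).
\end{equation}

\step{Step 5: local smoothing and conclusion.}
We use a monotone weight, as in Kato's local smoothing argument. Test \eqref{transport} against $a(y)\phi$, where $a$ is bounded and $a'=\la y\ra^{-3/2}$. With $\mu(t)=\int\la y\ra^{-3/2}|\phi|^2$, we get
\[
\int_0^T\mu\,dt\lesssim\gamma^{2/3}+T\gamma^{4/3}\lesssim\gamma^{1/3}.
\]
Next apply $D$ to \eqref{weq} and test against $\phi$. The terms $f$ and $\Pi(\Psi^2\bar w)$ contribute $O(\gamma^2)$, after moving $D$ from $\phi$ onto them. The term $|\Psi|^2w$ contributes a multiple of $\la i(D|\Psi|^2)w,Dw\ra=O(\|w\|_{H^1}^2)$. Also $\int|w|^2(|\phi|^2+|\phi|)\lesssim\gamma^2$. Hence
\[
\frac d{dt}\|\phi\|_2^2\lesssim\gamma^2+\gamma\|\phi\|_2^2+\gamma^{2/3}\int|\Psi||\phi|^2.
\]
Since $|\Psi|\lesssim\la y\ra^{-1}$, H\"older's inequality gives $\int|\Psi||\phi|^2\lesssim\mu^{2/3}\gamma^{2/9}$. Moreover $\int_0^T\mu^{2/3}\le T^{1/3}(\int_0^T\mu)^{2/3}\lesssim\gamma^{-1/9}$. By Gronwall's inequality,
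\[
\|\phi\|_2^2\lesssim\gamma+\gamma^{2/3+2/9-1/9}\lesssim\gamma^{7/9}.
\]
For small $\gamma$, this bound and \eqref{dsmall} strictly improve \eqref{boot}. So $G$ stays bounded in $H^2$ and extends to $t=T$, and maximality forces $M(G(T))=M_1$. The $H^2$ bound also gives $|S|+|\dot S|\lesssim1$, and therefore $|b|+|\dot b|\lesssim\gamma$. The pair $(\Omega_\beta G,b)$ has all the required properties. \qed

\section{Norm inflation}\label{s:inf}

Fix $s\in(\frac12,\frac32)$ with $s\ne1$.

\begin{proposition}[Growth for the resonant equation]\label{growth}
For every $\Lambda>0$, there is a solution $W\in C([0,T],\cH^\infty)$ of \eqref{R} with $|W(T)|_s\ge\Lambda|W(0)|_s>0$.
\end{proposition}

\begin{proof}
\step{Step 1: a driven solution.}
Fix a ground state $Q_0$ with $\hat Q_0>0$ and $M=P=1$. A ground state with $P=1$ and $M=M_1$ has the form $M_1^{-1/4}Q(\zeta/M_1)$, where $M(Q)=P(Q)=1$. By compactness and lower semicontinuity, its $|\cdot|_s$ norm is at least $c_sM_1^{(1-s)/2}$, with $c_s>0$ independent of $M_1$. As $s\ne1$, we can choose $M_1$ so that this exceeds $3\Lambda|Q_0|_s$. For small $\gamma$, Proposition \ref{drive} and Lemma \ref{gs}(ii) then give a solution of \eqref{Db} with
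\begin{equation}\label{ratio}
|G(T)|_s>2\Lambda|G(0)|_s.
\end{equation}
Extend $b$ affinely to $[T,T+1]$, so that $b(T+1)=0$. Then $(T+1)\|b\|_{L^2}^3\|\dot b\|_{L^2}\lesssim\gamma$. For small $\gamma$, Proposition \ref{traces} shows that $b\in\cA_{T+1}$.

We now fix $\gamma$. Inequality \eqref{ratio} is stable under small perturbations of $(G(0),b)$ in $\cH^2\times L^2$. So we may assume that $G(0)\in\cD\setminus\{0\}$, and that $b=F(\cdot,0)$ for a solution $F\in C([0,T],\cH^\infty)$ of \eqref{R}.

\step{Step 2: many copies.}
As $s>\frac12$, we can choose $\alpha\in(\frac32-s,1)$. Let $W$ be given by Lemma \ref{super}, and let $K\to\infty$. For $\varphi\in\cD$ put $\varphi^\sharp=\sum_{j<n}\varphi(\cdot-jh)$. Since $h\to\infty$ and $|D|^{r/2}\varphi$ is a Schwartz function,
\[
|\varphi^\sharp|_r^2=n\big(|\varphi|_r^2+o(1)\big)\qquad\text{for every }r\in\R.
\]
Also $|F(0,\cdot/K)|_s^2=K^{3/2-s}|F(0)|_s^2=o(n)$. Hence $n^{-1/2}|W(0)|_s\to|G(0)|_s$.

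By Lemma \ref{super} and \eqref{Gdecay}, $W(T,\cdot+jh)$ tends to $b(T)+G(T)$ boundedly and locally uniformly, uniformly in $0\le j<n$. Since $\int\varphi=0$, we get
\[
\la W(T),\varphi^\sharp\ra=n\big(\la G(T),\varphi\ra+o(1)\big).
\]
The left side is at most $|W(T)|_s|\varphi^\sharp|_{-s}$. Taking the supremum over $\varphi\in\cD$ with $|\varphi|_{-s}=1$ gives $\liminf n^{-1/2}|W(T)|_s\ge|G(T)|_s$. By \eqref{ratio}, any large $K$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\eps>0$, and take $W$ from Proposition \ref{growth} with $\Lambda=\eps^{-2}$. If $\sigma=-1$, replace $W$ by $\overline{W(t,x,-y)}$. This preserves $\cH$ and all the norms. In both cases we then have $i\p_tW=\sigma\Pi\cN(W)$.

Set $a=\eps/|W(0)|_s$ and $A=aK^{3/4-s/2}$, where $K$ is a new large parameter. The function
\[
u(t,x,y)=A\,v\big(A^2t,K^{1/2}x,K(y-t)\big)
\]
solves \eqref{NLS} if and only if
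\[
i\p_tv=\lambda(L-D)v+\sigma\cN(v),\qquad\lambda=K/A^2=a^{-2}K^{s-1/2}.
\]
Take $v(0)=W(0)$. Since $(L-D)W=0$,
\[
v-W=-i\sigma\int_0^te^{-i\lambda(t-t')(L-D)}\big(\cN(v)-\cN(W)+(1-\Pi)\cN(W)\big)dt'.
\]
As $K\to\infty$ we have $\lambda\to\infty$, because $s>\frac12$. The contribution of $(1-\Pi)\cN(W)$ then tends to zero in $C([0,T],H^2)$. To see this, approximate that term by step functions of time and apply the spectral theorem, using that $L-D$ has no kernel on $\cH^\perp$. Since $H^2$ is an algebra, Gronwall's inequality shows that $v$ exists on $[0,T]$ for large $K$, and that $v\to W$ in $C([0,T],H^2)$.

Undoing the scaling, we find as $K\to\infty$
\[
\|u(0)\|_{H^s}\to a|W(0)|_s=\eps,\qquad\||D|^{s/2}u(T/A^2)\|_2\to a|W(T)|_s\ge\eps^{-1}.
\]
Finally $T/A^2\to0$, because $s<\frac32$. Taking $\eps=1/n$, and then $K$ large, proves the theorem.
\end{proof}

\end{document}
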